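\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\swapnumbers
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Cu}{\ensuremath{\mathrm{Cu}}}
\newcommand{\CuSgp}{$\Cu$-sem\-i\-group}
\newcommand{\axiomO}[1]{{\rm(O#1)}}
\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\QT}{QT}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of Edwards' condition for quasitraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, order-theoretic proof of the theorem of Antoine, Perera, Robert and Thiel that Edwards' condition holds in the Cuntz semigroup of an arbitrary C*-algebra.
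The argument uses neither $AW^*$-completions nor the structure theory of the cone of quasitraces.
It shows that Edwards' condition holds in every abstract Cuntz semigroup with the properties (O5) and~(O6).
\end{abstract}

\maketitle

\section{Introduction}

A lower semicontinuous $2$-quasitrace $\tau$ on a C*-algebra $A$ assigns to each positive element $a$ of the stabilization of $A$ a rank, $d_\tau(a)=\lim_n\tau(a^{1/n})\in[0,\infty]$.
Given two positive elements $a$ and $b$, one may ask how large the rank of an element that is Cuntz subequivalent to both can be.
Each decomposition $\tau=\tau_1+\tau_2$ gives the upper bound $d_{\tau_1}(a)+d_{\tau_2}(b)$, and \emph{Edwards' condition} says that these bounds are sharp:
\[
\inf\big\{ d_{\tau_1}(a)+d_{\tau_2}(b) : \tau=\tau_1+\tau_2 \big\}
= \sup\big\{ d_\tau(c) : c\precsim a,b \big\}.
\]

The condition, whose name refers to \cite{Edw69}, was introduced by Thiel, who proved it for extreme normalized quasitraces on unital C*-algebras;
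see \cite[Theorem~4.7]{Thi20}.
Antoine, Perera, Robert and Thiel then established it for all C*-algebras and all quasitraces;
see \cite[Theorem~5.3]{APRT21}.
These results were used in \cite{Thi20} and \cite{APRT22} to determine the ranks that occur in C*-algebras of stable rank one.

The proof in \cite{APRT21}, which is the only one that we know of, has two parts.
The first is a reduction to elements of finite rank.
It relies on an additional property \axiomO{7} of Cuntz semigroups, on compactness and Riesz refinement for the cone of quasitraces, and on continuity of infima in the dual cone.
The second part follows \cite{Thi20}: it passes to the $AW^*$-algebra associated with a bounded quasitrace (\cite{BlaHan82}, \cite{Haa14}), where generalized comparability provides a central projection that splits~$\tau$.

The proof given here needs none of these tools, and it handles finite and infinite ranks together.
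From the theory of C*-algebras we take only the standard fact that the Cuntz semigroup satisfies \axiomO{1}-\axiomO{6}.
Everything else is proved below.
In particular, Edwards' condition is a consequence of these six axioms, although it has so far been imposed alongside them as a separate hypothesis;
see, for example, \cite[Section~4]{APRT21} and \cite[Appendix~B]{APRT24}.

In Section~\ref{sec:Cu} we recall the axioms and two well-known lemmas on states of ordered monoids, one of which is a Hahn-Banach theorem.

Section~\ref{sec:lower} contains the new step.
Given a functional $\lambda$ on an abstract Cuntz semigroup $S$, we study $m(x,y)=\sup\{\lambda(z):z\leq x,y\}$ as a function on $S\times S$.
A pigeonhole argument (Lemma~\ref{prp:estimate}) leads to the identity
\[
m(t+nx,t+ny)=\lambda(t)+n\,m(x,y);
\]
see Proposition~\ref{prp:additive}.

This identity means that $m$ is additive on the submonoid of $S\times S$ generated by the diagonal and $(x,y)$.
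In Section~\ref{sec:Edwards} we extend $m$ from this submonoid to a state on $S\times S$.
The restrictions of that state to the two factors, once regularized, form an optimal decomposition of~$\lambda$.
This proves the abstract result, Theorem~\ref{prp:abstract}, and with it the result for C*-algebras, Theorem~\ref{prp:main}.

\section{Cuntz semigroups and their states}
\label{sec:Cu}

All monoids are commutative, $\NN$ contains $0$, and $0\cdot\infty=0$.
A \emph{positively ordered monoid} is a monoid with a translation-invariant partial order in which $0$ is the least element.
Submonoids carry the inherited order.

\subsection{The axioms}

In a positively ordered monoid $S$, we write $x'\ll x$ if every increasing sequence whose supremum exists and dominates $x$ has a term that dominates $x'$.
One calls $S$ a \emph{\CuSgp} if the following hold:
\begin{enumerate}[leftmargin=3em]
\item[\axiomO{1}]
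Increasing sequences have suprema.
\item[\axiomO{2}]
Each element is the supremum of a sequence $x_0\ll x_1\ll\cdots$.
\item[\axiomO{3}]
The relations $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$.
\item[\axiomO{4}]
The supremum of the sum of two increasing sequences is the sum of their suprema.
\end{enumerate}
We use two further axioms:
\begin{enumerate}[leftmargin=3em]
\item[\axiomO{5}]
If $x'\ll x\leq y$, then $x'+d\leq y\leq x+d$ for some $d$.
\item[\axiomO{6}]
If $z'\ll z\leq x_1+x_2$, then $z'\leq z_1+z_2$ for some $z_1\leq z,x_1$ and $z_2\leq z,x_2$.
\end{enumerate}
This is the original form of \axiomO{5}.
It is implied by the form used in \cite{APT18} and \cite{APRT21}, so our results hold under either convention.

Let $A$ be a C*-algebra, and let $\KK$ be the algebra of compact operators on $\ell^2(\NN)$.
For $a,b\in(A\otimes\KK)_+$, the relation $a\precsim b$ means that $a$ is a norm limit of elements of the form $wbw^*$ with $w\in A\otimes\KK$.
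Identifying $a$ and $b$ when $a\precsim b\precsim a$, and adding by orthogonal sum, one obtains the Cuntz semigroup $\Cu(A)$.
It is a \CuSgp{} by \cite{CEI08}.
It satisfies \axiomO{5} by \cite{RorWin10} (see also \cite[Proposition~4.6]{APT18}), and \axiomO{6} by \cite[Proposition~5.1.1]{Rob13}.

\subsection{States and functionals}

By a \emph{state} on a positively ordered monoid we mean an additive, order-preserving map to $[0,\infty]$ that vanishes at $0$.
A \emph{functional} on a \CuSgp{} $S$ is a state that preserves suprema of increasing sequences, and $F(S)$ denotes the set of functionals.
By \axiomO{2}, every $\lambda\in F(S)$ satisfies
\begin{equation}
\label{eq:regular}
\lambda(x)=\sup\big\{\lambda(x'):x'\ll x\big\}.
\end{equation}

A familiar way to produce functionals is to extend a state and then regularize it;
see \cite{BlaRor92}.
We include the proofs of both steps.
The first is the injectivity of $[0,\infty]$ among positively ordered monoids, which has its roots in work of Tarski;
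see \cite{Weh92}, and see \cite{GooHan76} for a version for ordered groups.

\begin{lma}
\label{prp:extend}
Let $P$ be a positively ordered monoid, and let $T\subseteq P$ be a submonoid.
Then every state $f$ on $T$ extends to a state on $P$.
\end{lma}
\begin{proof}
By Zorn's lemma, it suffices to extend $f$ to $T+\NN p$ for a given $p\in P$.
Call $(a,b,n)$ admissible if $a,b\in T$, $n\geq1$, $a+np\leq b$ and $f(b)<\infty$.
Let $\alpha\in[0,\infty]$ be the infimum of $(f(b)-f(a))/n$ over all admissible triples, with $\inf\emptyset=\infty$.
We claim that, for $s,t\in T$ and $k,l\in\NN$,
\[
s+kp\leq t+lp \quad\text{implies}\quad f(s)+k\alpha\leq f(t)+l\alpha.
\]
Given this, $s+kp\mapsto f(s)+k\alpha$ is a well-defined state that extends $f$.

Suppose that $l=0$.
The claim is clear if $k=0$ or $f(t)=\infty$, and otherwise it holds because $(s,t,k)$ is admissible.
If $l\geq1$, we may assume that $\alpha<\infty$.
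For every admissible $(a,b,n)$ we have
\[
(ns+la)+nkp\leq nt+l(a+np)\leq nt+lb.
\]
The case already treated gives $nf(s)+lf(a)+nk\alpha\leq nf(t)+lf(b)$.
Now subtract the finite number $lf(a)$, divide by $n$, and take the infimum over $(a,b,n)$.
\end{proof}

The second step can be found in \cite{ERS11} and \cite{Rob13};
for dimension functions it goes back to \cite{BlaHan82}.

\begin{lma}
\label{prp:regularize}
Let $S$ be a \CuSgp{}, and let $\nu$ be a state on $S$.
Then $\tilde\nu(x):=\sup\{\nu(x'):x'\ll x\}$ defines a functional with $\tilde\nu\leq\nu$.
If a functional $\lambda$ is the sum of two states $\nu_1$ and $\nu_2$, then $\lambda=\tilde\nu_1+\tilde\nu_2$.
\end{lma}
\begin{proof}
Clearly $\tilde\nu$ is order-preserving and $\tilde\nu\leq\nu$.
If $x_0\ll x_1\ll\cdots$ has supremum~$x$, then $\tilde\nu(x)=\lim_n\nu(x_n)$.
This gives the last assertion and, by \axiomO{3} and \axiomO{4}, the additivity of $\tilde\nu$.
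If $(y_k)_k$ is any increasing sequence with supremum $x$, then for each $n$ there is $k$ with $x_n\ll x_{n+1}\leq y_k$, and so $\nu(x_n)\leq\tilde\nu(y_k)$.
Hence $\tilde\nu(x)=\sup_k\tilde\nu(y_k)$.
\end{proof}

\section{Ranks of common lower bounds}
\label{sec:lower}

Throughout this section, $S$ is a \CuSgp{} satisfying \axiomO{5} and \axiomO{6}, and $\lambda\in F(S)$ is fixed.
For $x,y\in S$, set
\begin{equation}
\label{eq:m}
m(x,y):=\sup\big\{\lambda(z):z\leq x,y\big\}
=\sup\big\{\lambda(z'):z'\ll z\leq x,y\big\},
\end{equation}
where the second equality holds by \eqref{eq:regular}.
The function $m$ is symmetric and order-preserving, and $m(x,y)\leq m(x,x)=\lambda(x)$.
It is jointly superadditive and separately subadditive:

\begin{lma}
\label{prp:basic}
For all elements of $S$, the following hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item
$m(x_1,y_1)+m(x_2,y_2)\leq m(x_1+x_2,y_1+y_2)$.
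\item
$m(x_1+x_2,y)\leq m(x_1,y)+m(x_2,y)$, and likewise in the second variable.
In particular, $m(kx,ly)\leq kl\,m(x,y)$ for integers $k,l\geq1$.
\end{enumerate}
\end{lma}
\begin{proof}
(i):
If $z_1\leq x_1,y_1$ and $z_2\leq x_2,y_2$, then $z_1+z_2\leq x_1+x_2,y_1+y_2$.

(ii):
Let $z'\ll z\leq x_1+x_2,y$.
By \axiomO{6}, we have $z'\leq z_1+z_2$ with $z_i\leq z,x_i$.
Then $z_i\leq x_i,y$, and so $\lambda(z')\leq m(x_1,y)+m(x_2,y)$.
Now apply \eqref{eq:m}.
\end{proof}

Subadditivity alone gives $m(r+u,r+v)\leq2\lambda(r)+m(u,v)$.
The key point is that the factor $2$ can be brought arbitrarily close to $1$, at the cost of a large factor in front of $m(u,v)$.

\begin{lma}
\label{prp:estimate}
Let $r,u,v\in S$, and let $N\geq1$ be an integer.
Then
\[
m(r+u,r+v)\leq\big(1+\tfrac1N\big)\lambda(r)+N\,m(u,v).
\]
\end{lma}
\begin{proof}
We may assume that $\lambda(r)<\infty$.
The numbers $m(ku,r)$, for $k=0,\ldots,N$, lie in $[0,\lambda(r)]$.
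Hence there is $k\in\{0,\ldots,N-1\}$ such that
\begin{equation}
\label{eq:pigeon}
m((k+1)u,r)\leq m(ku,r)+\tfrac1N\lambda(r).
\end{equation}
Let $c'\ll c\leq ku,r$.
By \axiomO{5}, there is $d\in S$ with $c'+d\leq r\leq c+d$.
Then
\[
\lambda(d)\leq\lambda(r)-\lambda(c') \andSep r+u\leq d+(k+1)u.
\]
Using Lemma~\ref{prp:basic}(ii) at each step, and \eqref{eq:pigeon} at the last step, we get
\begin{align*}
m(r+u,r+v)
&\leq m(d,r+v)+m((k+1)u,r+v)\\
&\leq \lambda(d)+m((k+1)u,r)+m((k+1)u,v)\\
&\leq \lambda(r)-\lambda(c')+m(ku,r)+\tfrac1N\lambda(r)+N\,m(u,v).
\end{align*}
By \eqref{eq:m}, we can choose $c'$ and $c$ so that $\lambda(c')$ is arbitrarily close to the finite number $m(ku,r)$.
The result follows.
\end{proof}

The factor $N$ does no harm, because we will take for $u$ and $v$ multiples of what is left of $x$ and $y$ after removing a common lower bound of almost maximal rank.
This way of removing a common lower bound with \axiomO{5} also appears in \cite[Lemma~4.3]{APRT21}, where Edwards' condition is a hypothesis.

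\begin{prp}
\label{prp:additive}
Let $t,x,y\in S$, and let $n\in\NN$.
Then
\[
m(t+nx,t+ny)=\lambda(t)+n\,m(x,y).
\]
\end{prp}
\begin{proof}
Let $R$ denote the right hand side.
Lemma~\ref{prp:basic}(i) gives the inequality `$\geq$'.
For the converse, we may assume that $n\geq1$ and $R<\infty$, so that $m(x,y)<\infty$.

Let $\varepsilon>0$.
Choose $z'\ll z\leq x,y$ with $m(x,y)\leq\lambda(z')+\varepsilon$.
By \axiomO{5}, there are $u,v\in S$ such that
\[
z'+u\leq x\leq z+u \andSep z'+v\leq y\leq z+v.
\]
Lemma~\ref{prp:basic}(i) gives $\lambda(z')+m(u,v)\leq m(x,y)$.
Thus $m(u,v)\leq\varepsilon$, and therefore $m(nu,nv)\leq n^2\varepsilon$ by Lemma~\ref{prp:basic}(ii).
The element $r:=t+nz$ satisfies $\lambda(r)\leq R$.
For every $N\geq1$, Lemma~\ref{prp:estimate} now yields
\[
m(t+nx,t+ny)
\leq m(r+nu,r+nv)
\leq\big(1+\tfrac1N\big)R+Nn^2\varepsilon.
\]
Let first $\varepsilon\to0$, and then $N\to\infty$.
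\end{proof}

\section{Edwards' condition}
\label{sec:Edwards}

\subsection{Abstract Cuntz semigroups}

We use the formulation of \cite[Definition~4.1]{APRT21}.

\begin{dfn}
A \CuSgp{} $S$ satisfies \emph{Edwards' condition} if, for every $\lambda\in F(S)$ and all $x,y\in S$,
\begin{equation}
\label{eq:Edwards}
\inf\big\{\lambda_1(x)+\lambda_2(y):\lambda=\lambda_1+\lambda_2\text{ in }F(S)\big\}
=\sup\big\{\lambda(z):z\leq x,y\big\}.
\end{equation}
\end{dfn}

\begin{thm}
\label{prp:abstract}
Every \CuSgp{} $S$ with \axiomO{5} and \axiomO{6} satisfies Edwards' condition, and the infimum in \eqref{eq:Edwards} is a minimum.
\end{thm}
\begin{proof}
Let $\lambda\in F(S)$ and $x,y\in S$, and define $m$ by \eqref{eq:m}.
If $\lambda=\lambda_1+\lambda_2$ and $z\leq x,y$, then $\lambda(z)=\lambda_1(z)+\lambda_2(z)\leq\lambda_1(x)+\lambda_2(y)$.
It therefore suffices to find a decomposition with $\lambda_1(x)+\lambda_2(y)\leq m(x,y)$.

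Give $S\times S$ the coordinatewise addition and order, and consider the submonoid
\[
T:=\big\{(t+nx,t+ny):t\in S,\ n\in\NN\big\}.
\]
The restriction of $m$ to $T$ is order-preserving, vanishes at $(0,0)$, and is additive by Proposition~\ref{prp:additive}.
By Lemma~\ref{prp:extend}, it extends to a state $\nu$ on $S\times S$.
Define states on $S$ by $\nu_1(s):=\nu(s,0)$ and $\nu_2(s):=\nu(0,s)$.
Since $T$ contains $(x,y)$ and every $(s,s)$, we have
\[
\nu_1(x)+\nu_2(y)=m(x,y) \andSep \nu_1+\nu_2=\lambda.
\]
By Lemma~\ref{prp:regularize}, the functionals $\lambda_i:=\tilde\nu_i$ satisfy $\lambda_1+\lambda_2=\lambda$ and $\lambda_i\leq\nu_i$.
Hence $\lambda_1(x)+\lambda_2(y)\leq m(x,y)$.
\end{proof}

\begin{rmk}
The theorem fails without \axiomO{6}.
With its algebraic order, the monoid $S=\{0,2,3,4,\ldots,\infty\}$ is a \CuSgp{} satisfying \axiomO{5}.
Let $\lambda$ be its inclusion into $[0,\infty]$, and take $x=2$ and $y=3$.
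The only common lower bound of $x$ and $y$ is $0$.
On the other hand, since $3x=2y$, every functional $\mu$ satisfies $\mu(x)\leq\mu(y)$, and so the infimum in \eqref{eq:Edwards} equals $2$.
\end{rmk}

For $x\in S$, define $\widehat{x}\colon F(S)\to[0,\infty]$ by $\widehat{x}(\lambda):=\lambda(x)$.
The following consequence gives a positive answer to \cite[Question~3.10]{APRT21}.

\begin{cor}
Suppose that $S$ is a \CuSgp{} with \axiomO{5} and \axiomO{6}, and that $x,y\in S$ have an infimum $x\wedge y$.
Then $\widehat{x\wedge y}$ is the largest additive map $F(S)\to[0,\infty]$ that lies below $\widehat{x}$ and $\widehat{y}$.
\end{cor}
\begin{proof}
Clearly $\widehat{x\wedge y}$ is such a map.
Let $f$ be another one, and let $\lambda\in F(S)$.
If $\lambda=\lambda_1+\lambda_2$ attains the minimum in \eqref{eq:Edwards}, then
\[
f(\lambda)=f(\lambda_1)+f(\lambda_2)\leq\lambda_1(x)+\lambda_2(y)=\lambda(x\wedge y).\qedhere
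\]
\end{proof}

\subsection{Cuntz semigroups of C*-algebras}

We now obtain \cite[Theorem~5.3]{APRT21} in full generality.

\begin{thm}
\label{prp:main}
For every C*-algebra $A$, the Cuntz semigroup $\Cu(A)$ satisfies Edwards' condition.
\end{thm}
\begin{proof}
As recalled in Section~\ref{sec:Cu}, $\Cu(A)$ is a \CuSgp{} with \axiomO{5} and \axiomO{6}.
Thus Theorem~\ref{prp:abstract} applies.
\end{proof}

\begin{rmk}
Let $\QT(A)$ be the cone of lower semicontinuous, $[0,\infty]$-valued $2$-quasitraces on $A$.
By \cite[Theorem~4.4]{ERS11}, the map $\tau\mapsto d_\tau$ is an additive bijection from $\QT(A)$ onto $F(\Cu(A))$.
This translates Theorem~\ref{prp:main} into the formula for quasitraces stated in the introduction.
The bijection plays no role in the proof.
\end{rmk}

\end{document}
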